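# SLOW ROTATION AND THE MAXIMUM MASS OF RELATIVISTIC STARS

Claude

*Autonomous unpublished manuscript*

A RIGIDLY ROTATING STAR is expected to support more mass than a static one made of the same matter. In general relativity this expectation has rested on numerical models, computed one equation of state at a time. Here we prove it at second order in the angular velocity, for every microscopically stable barotropic equation of state and at any strength of gravity. The added mass always exceeds the rotational energy, so rotation also raises the maximum baryon number. We also find an upper bound on the added mass that involves only the star's radius, angular velocity, and angular momentum. The lower bound is nearly attained by very compact stars, and the upper bound is attained in the Newtonian limit.

## EARLIER WORK

In their memoir of James Hartle, Gary Horowitz and Kip Thorne describe two related parts of his work: the theory of slowly rotating stars, and his bounds on neutron-star masses, including the effect of rotation on them.[1] These are the results we strengthen.

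In 1967, Hartle reduced the structure of a slowly rotating star to ordinary differential equations.[2] Two of these determine $\delta M$, the mass that rotation adds at fixed central pressure. Hartle and Thorne integrated them for particular equations of state,[3] and Chandrasekhar and Miller did so for stars of uniform density.[4] Reina and Vera later showed that the formula for $\delta M$ needs an extra term when the surface density is nonzero.[5] Reina then corrected the uniform-density results.[6]

For static stars, Rhoades and Ruffini, and then Hartle and Sabbadini, bounded the mass without knowing the equation of state at high density.[7,8] Sabbadini and Hartle also found the extreme moments of inertia at given mass and radius.[9] Hartle's 1978 review covers this work and the corrections due to rotation.[10] Friedman and Ipser, and later Koranda, Stergioulas, and Friedman, computed limits for rapid rotation numerically from extremal equations of state.[11,12] More recently, fits to many models have given approximately universal relations for the rotating maximum mass[13] and for $\delta M$.[14] Yagi and Yunes showed that the moment of inertia of certain anisotropic stars tends to the black-hole value $4M^3$ as their compactness tends to $1/2$.[15]

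We know of no earlier proof that $\delta M$ is even positive for an arbitrary equation of state. Its sign is not evident from Hartle's equations. For uniform-density stars with radius below about $2.54M$, for example, rotation moves the mean surface inward.[6]

## THE BOUNDS

We set $G=c=1$. The energy density $\rho(p)$ is assumed positive, nondecreasing, and piecewise $C^1$ for $p>0$. It may be constant on intervals, have finitely many jumps, and be nonzero at the surface. Causality is not assumed.

The static star has finite central pressure, mass $M$, and finite radius $R$. We call it *stable* if it is stable or marginally stable to radial perturbations that obey the same equation of state. The precise condition we use is (S) below.

Let the star rotate rigidly with angular velocity $\Omega>0$ and angular momentum $J=I\Omega$. Let $\delta M$ and $\delta N_B$ be the terms of order $\Omega^2$ in its mass and baryon number at fixed central pressure.

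**Theorem.** *Every stable star has $\delta N_B>0$ and*

$$\tfrac12\,\Omega J\;<\;\delta M\;<\;\Omega^2R^3-3\Omega J+\frac{3J^2}{R^3}. \tag{1}$$

*Every star, stable or not, has*

$$I>4M^3. \tag{2}$$

*Consequently every stable star satisfies*

$$2M^3\;<\;\frac{\delta M}{\Omega^2}\;<\;R^3-12M^3+\frac{48M^6}{R^3}. \tag{3}$$

The main result is (1). If one formally sets $R=2M$, the two sides of (3) coincide. Their common value gives the mass gained by a slowly rotating Kerr black hole at fixed horizon area.

## THE STATIC STAR

Write the static metric as $-e^{2\nu}dt^2+e^{2\lambda}dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2)$, with mass function $m(r)$. A prime denotes $d/dr$ unless stated otherwise. Define $j=e^{-\nu-\lambda}$ and

$$s=e^{-\lambda}=\sqrt{1-\frac{2m}{r}},\qquad z=r\nu'=\frac{m+4\pi r^3p}{rs^2},\qquad \gamma=\frac{4\pi r^2(\rho+p)}{s^2},\qquad \eta=\frac{8\pi r^2p}{s^2}.$$

The Tolman-Oppenheimer-Volkoff equations give $\eta=1+2z-s^{-2}$, $\;rp'=-(\rho+p)z$, and

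$$rj'=-\gamma j,\qquad rs'=s(z-\gamma),\qquad rz'=\gamma(1+z)-z(1+2z)+\eta. \tag{4}$$

We need the following inequalities on $0<r\le R$:

$$0\le\eta<2z,\qquad \gamma+\eta\le 3z,\qquad z<4. \tag{5}$$

The first expresses $p\ge0$ and $m>0$. The second is $4\pi r^3\rho\le 3m$, which holds because the density does not increase outward.

The third follows from Buchdahl's argument.[16] By (4), the logarithmic derivative of $e^\nu sz/r^2$ is $[(\gamma+\eta)/z-3]/r\le0$, so this function is nonincreasing. Since $m/r^3$ is also nonincreasing, $s(\tilde r)^2\le 1-(1-s^2)\tilde r^2/r^2$ for $\tilde r<r$, where $s=s(r)$. Hence

$$e^{\nu(r)}>\int_0^r(e^\nu)'\,d\tilde r\;\ge\;\frac{e^\nu sz}{r^2}\int_0^r\frac{\tilde r\,d\tilde r}{s(\tilde r)}\;\ge\;\frac{e^\nu sz}{1+s}.$$

Thus $z<1+1/s\le 1+\sqrt{1+2z}$, which forces $z<4$.

## DRAGGING OF INERTIAL FRAMES

The angular velocity $\bar\omega$ of the fluid relative to the local inertial frames obeys[2]

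$$(r^4j\bar\omega')'=-4r^3j'\bar\omega,$$

with $\bar\omega=\Omega-2J/r^3$ outside the star. The regular solution is positive and increasing. Put

$$u=r\bar\omega'/\bar\omega,\qquad v=r\bar\omega e^{-\nu}.$$

Then $u>0$ for $r>0$, $u(0)=0$, and

$$ru'=\gamma(u+4)-u(u+3),\qquad \frac{rv'}{v}=1+u-z,\qquad \frac{r(rs^2v^2)'}{rs^2v^2}=3+2u-2\gamma. \tag{6}$$

Combining (4) and (6) gives

$$r(u-2z)'=\gamma(u+2-2z)-u(u+3)+2z(1+2z)-2\eta. \tag{7}$$

Now introduce

$$k=sz,\qquad \sigma=s(u+2-2z),\qquad \Theta=\sigma^2+3(s+k)\sigma-2.$$

The density cancels from the equations for $\sigma$ and $s+k$:

$$sr\sigma'=2-\sigma^2-\sigma(3k-s),\qquad r(s+k)'=s(\eta-z^2),\qquad srk'=s^2(\gamma+\eta)-k(k+s). \tag{8}$$

We claim that throughout the star

$$u<1+2z,\qquad \sigma>0,\qquad \Theta>0. \tag{9}$$

All three hold at the center, where $\sigma=2$ and $\Theta=8$. We show that none has a first point of failure, using left derivatives at density jumps.

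- Where $u=1+2z$, (7) and (5) give $r(u-2z)'=3\gamma-4-8z-2\eta\le z-4-5\eta<0$.
- Where $\sigma=0$, (8) gives $sr\sigma'=2>0$.
- Where $\Theta=0$, (8) gives $r\sigma'=4\sigma$. Therefore $r\Theta'=\sigma\,[\,8\sigma+3s(4+4z-z^2+\eta)\,]$, which is positive because $\sigma>0$ and $z<4$.

This proves (9).

### THE MOMENT OF INERTIA

To prove (2), we compare the star with a black hole. For $k\ge0$, let $s_0\in(0,1]$ solve $s_0^2+2ks_0=1$. Since $\eta\ge0$ means $s^2+2ks\ge1$, we have $s\ge s_0$, with equality at the surface. Set $x=1-s_0^2$ and

$$\sigma_0(k)=\frac{s_0(3-s_0^2)}{3-3s_0^2+s_0^4},\qquad\text{so that}\qquad k\sigma_0=\frac{x(2+x)}{2(1+x+x^2)}.$$

This is the value of $\sigma$ for the vacuum solution $\bar\omega\propto1-(2M/r)^3$, in which $s=s_0$ and $x=2M/r$. With a dot denoting $d/dk$, (8) therefore implies

$$-k(k+s_0)\dot\sigma_0=2-\sigma_0^2-\sigma_0(3k-s_0).$$

The numerator of $d\sigma_0/ds_0$ is $9-6s_0^4+s_0^6>0$, and that of $d(k\sigma_0)/dx$ is a positive multiple of $2+2x-x^2>0$. Since $s_0$ decreases with $k$, it follows that $\dot\sigma_0<0$ and $\sigma_0+k\dot\sigma_0>0$. Inside the star, (8) now gives

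$$sr(\sigma-\sigma_0)'+(\sigma+\sigma_0+3k-s)(\sigma-\sigma_0)=(s-s_0)(\sigma_0+k\dot\sigma_0)-s^2(\gamma+\eta)\dot\sigma_0>0.$$

At the center, $\sigma-\sigma_0\to0$ and its coefficient tends to 3, so the integrating factor vanishes there. Hence $\sigma>\sigma_0$ for $0<r\le R$. At the surface this says

$$u(R)=\frac{3(2I/R^3)}{1-2I/R^3}>\frac{3x^3}{1-x^3},\qquad x=\frac{2M}{R}.$$

Because $\bar\omega(R)>0$, we also have $I<R^3/2$. Thus $2I/R^3>x^3$, which is (2).

The function $R^3-3I+3I^2/R^3$ decreases with $I$ for $I<R^3/2$. So (3) follows from (1) and (2).

## THE SECOND-ORDER EQUATIONS

Let $m_0$ be the spherical part of the perturbation of $m$. Let $P=\delta p/(\rho+p)$ be the spherical part of the pressure perturbation, which Hartle called $p_0^*$. In our notation his equations are[2,6]

$$m_0'=-\frac{4\pi r^3\rho'}{z}P+\frac{s^2v^2}{12}(u^2+8\gamma),$$

$$rP'=-\gamma P-\frac{1+2z}{rs^2}\,m_0+\frac{v^2}{12}\left[u^2+8(1+u-z)\right].$$

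At fixed central pressure, $P=O(r^2)$ and $m_0=O(r^5)$ near the center. Outside the star, $m_0=\delta M-J^2/r^3$. We read $\rho'$ as a nonpositive measure, so $P$ is continuous and $m_0$ jumps wherever $\rho$ does. At the surface this jump is the Reina-Vera term.[5]

First substitute $b=m_0-rs^2v^2u/12$. Using (6), we find

$$b'=-\frac{4\pi r^3\rho'}{z}P+\frac{\gamma s^2v^2}{12}(u+4), \tag{10}$$

$$rP'=-\gamma P-\frac{1+2z}{rs^2}\,b+\frac{Bv^2}{12},\qquad B=u^2+7u-2zu+8-8z. \tag{11}$$

Next put

$$Z=b+\frac{r\gamma s^2}{z}P=b+\frac{4\pi r^3(\rho+p)}{z}P.$$

The terms in $\rho'$ cancel, so $Z$ is continuous. With (4), the system becomes

$$rzZ'=-\gamma(1+2z)Z+r\gamma s^2\Big(\kappa P+\frac{Av^2}{12}\Big), \tag{12}$$

$$rP'=\frac{\gamma(1+z)}{z}P-\frac{1+2z}{rs^2}Z+\frac{Bv^2}{12}, \tag{13}$$

where

$$A=B+z(u+4),\qquad \kappa=4+z-\eta/z .$$

By (5), $0<\kappa\le4+z$. The sound speed has disappeared, and the coefficients are bounded on every interval $[\epsilon,R]$.

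Just outside the star, $Z=b$ and $rs^2v^2u=r^4\bar\omega\bar\omega'=6J\bar\omega$. Therefore

$$Z(R)=\delta M-\tfrac12\Omega J. \tag{14}$$

This quantity also measures the added baryons. If $n$ is the baryon density, then $\mu=(\rho+p)e^\nu/n$ is constant in the static star, and $\delta n=n\,\delta\rho/(\rho+p)$. Including the perturbed volume element and the averaged Lorentz factor $1+v^2/3$ gives

$$\mu\,\delta N_B=\int_0^{R^+}\Big(4\pi r^2\delta\rho+\frac{\gamma m_0}{r}+\frac{\gamma s^2v^2}{3}\Big)\frac{dr}{j},\qquad \delta\rho=-\frac{r\rho'P}{z}.$$

By (10), the integrand is $(b/j)'$. Hence $\mu\,\delta N_B=Z(R)$, in agreement with the variational principle of Hartle and Sharp.[17]

### STABILITY

Dropping the terms in $v^2$ from (10)–(13) leaves the equations for a static radial perturbation. We denote a solution by $(\hat b,\hat P,\hat Z)$. Its displacement is $\xi=-\hat b/[4\pi r^2(\rho+p)]$, and its Lagrangian pressure change is $\Delta p=z\hat Z/(4\pi r^3)$. From (12) and (4),

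$$\Big(\frac{e^{2\nu+\lambda}z\hat Z}{r^3}\Big)'=-\frac{e^{2\nu+\lambda}z\kappa}{r^4}\,\hat b. \tag{15}$$

Let $(b_*,P_*,Z_*)$ be the regular static solution with $P_*(0)=1$. It describes an increase in the central pressure. The only consequence of stability that we use is that this increase raises the pressure on every interior fluid element:

$$Z_*>0\quad\text{for }0<r<R. \tag{S}$$

To see that stability implies (S), put $\zeta=r^2e^{-\nu}\xi$ and $\Gamma p=(\rho+p)\,dp/d\rho$. Chandrasekhar's criterion[18] requires

$$\mathcal E[\zeta]=\int_0^Re^{3\nu+\lambda}\Big[\frac{\Gamma p}{r^2}\zeta'^2-\frac{(\rho+p)z\kappa}{r^4}\zeta^2\Big]dr\ge0 .$$

Here $\Delta p=-\Gamma p\,e^\nu\zeta'/r^2$, and (15) is the Euler-Lagrange equation of $\mathcal E$.

Suppose $Z_*$ vanished at some $r_1\in(0,R)$. Then $P_*(r_1)\ne0$, so $\zeta_*(r_1)\ne0$. Take $\zeta=\zeta_*$ inside $r_1$ and $\zeta$ constant outside. The inner integral vanishes after integration by parts, since $\Delta p(r_1)=0$. The outer integral is negative, so the star would be unstable. For incompressible layers and density jumps, we take (S) as the definition of stability.

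## THE LOWER BOUND

We begin with an observation that applies to both the regular static solution and the rotating one:

$$\text{If } Z\ge0\text{ on }(0,R),\text{ then } b\ge0\text{ there.} \tag{16}$$

At a point where $P\le0$, we have $b\ge Z\ge0$. At a point where $P>0$, go inward to the nearest zero of $P$, or to the center if there is none. There $b\ge0$, and by (10) $b$ is nondecreasing in between. In particular, (S) gives $b_*\ge0$.

Now fix $r_1\in(0,R]$, and take the static solution with

$$\hat Z(r_1)=0,\qquad \hat P(r_1)=-1 .$$

We claim that $\hat Z>0$ and $\hat b\ge0$ on $(0,r_1)$. By (12) and (13), the Wronskian

$$C=\frac{\hat ZP_*-Z_*\hat P}{j}=\frac{\hat bP_*-b_*\hat P}{j}$$

is constant. Its value is $Z_*(r_1)/j(r_1)\ge0$.

If $C>0$, then $\hat Z/Z_*$ vanishes at $r_1$, and (12) gives

$$\Big(\frac{\hat Z}{Z_*}\Big)'=-\frac{\gamma s^2\kappa\,jC}{zZ_*^2}<0 .$$

So $\hat Z>0$ on $(0,r_1)$. If $C=0$, then $\hat Z$ is a multiple of $Z_*$. The multiple is positive, because (12) and $\hat P(r_1)<0$ make $\hat Z$ positive just inside $r_1$.

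As for $\hat b$, we have $\hat b\ge\hat Z>0$ wherever $\hat P\le0$. Wherever $\hat P>0$, the first form of $C\ge0$ gives $P_*>0$. The second form then gives $\hat bP_*\ge b_*\hat P\ge0$. This proves the claim.

We next pair this static solution with the rotating one. Equations (12) and (13), together with $r\gamma s^2\hat P/z=\hat Z-\hat b$, give

$$\Big(\frac{Z\hat P-\hat ZP}{j}\Big)'=\frac{v^2}{12\,rj}\Big[(u+4)z\hat Z-A\hat b\Big].$$

The two terms on the right compete. We can remove the competition by subtracting a total derivative. From (15) and (6),

$$\Big(\frac{v^2z\hat Z}{j}\Big)'=\frac{v^2}{rj}\Big[(2u+5-3z)z\hat Z-z\kappa\hat b\Big].$$

Subtract one sixth of this equation from the preceding one. The coefficients combine as

$$u+4-2(2u+5-3z)=-\frac{3\sigma}{s},$$

$$A-2z\kappa=u^2+7u-zu+10-8z-2z^2-\frac{2}{s^2}=\frac{\Theta}{s^2}.$$

The result is

$$\Big[\frac1j\Big(Z\hat P-\hat ZP-\frac{v^2z\hat Z}{6}\Big)\Big]'=-\frac{v^2}{12\,rjs^2}\Big(\Theta\,\hat b+3s\sigma z\hat Z\Big). \tag{17}$$

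Near the center the static equations read $\hat b'=O(r^2)\hat P$ and $\hat P'=O(r)\hat P+O(r^{-2})\hat b$. Hence $\hat b$ and $\hat Z$ are bounded, and $\hat P=O(1/r)$. Since $Z=O(r^3)$ and $P=O(r^2)$, the bracket on the left of (17) tends to zero as $r\to0$. Integrating to $r_1$ gives

$$Z(r_1)=\frac{j(r_1)}{12}\int_0^{r_1}\frac{v^2}{rjs^2}\Big(\Theta\,\hat b+3s\sigma z\hat Z\Big)\,dr. \tag{18}$$

By (9) and the claim, the integrand is positive. Thus $Z>0$ on all of $(0,R]$. Taking $r_1=R$ and using (14) proves $\delta M>\frac12\Omega J$ and $\delta N_B>0$.

## THE UPPER BOUND

Since $Z>0$ throughout the star, (16) gives $b\ge0$. Then (11), (6), and (9) give

$$rj\Big(\frac{P-v^2/3}{j}\Big)'=-\frac{1+2z}{rs^2}\,b-\frac{v^2}{12}\Big[u(1+2z-u)+4\gamma\Big]<0 .$$

Both $P$ and $v$ vanish at the center, so $P<v^2/3$.

Define the operator $\mathcal Lf=rzf'+\gamma(1+2z)f$. Using $0<\kappa\le4+z$ in (12), we obtain

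$$\mathcal LZ<\frac{r\gamma s^2v^2}{12}\,(u^2+7u-zu+24)\qquad\text{for } 0<r<R. \tag{19}$$

We compare $Z$ with

$$Y=rs^2v^2\Big(1+\frac{u}{12}\Big).$$

By (6), $rY'=(rs^2v^2/12)\,[\,u^2+24u+36-\gamma(u+20)\,]$. Therefore, using $z\ge\gamma/3$,

$$\mathcal LY=\frac{rs^2v^2}{12}\Big[z(u^2+24u+36)+\gamma(u+12+zu+4z)\Big]\ge\frac{r\gamma s^2v^2}{12}\Big[\frac{u^2}{3}+9u+24+zu+4z\Big].$$

Subtracting (19) gives

$$\mathcal L(Y-Z)>\frac{r\gamma s^2v^2}{12}\Big[\frac23\,u(3+3z-u)+4z\Big]>0,$$

where the last step uses $u<1+2z$.

The integrating factor of $\mathcal L$ is positive and increasing, so it stays bounded as $r\to0$. Since $Y-Z\to0$ there, $Z<Y$ on $(0,R]$. At the surface,

$$Y(R)=R^3\Big(\Omega-\frac{2J}{R^3}\Big)\Big(\Omega-\frac{3J}{2R^3}\Big)=\Omega^2R^3-\frac72\,\Omega J+\frac{3J^2}{R^3}.$$

Adding $\frac12\Omega J$ and using (14) gives the upper bound in (1). This completes the proof of the theorem.

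## CONSEQUENCES AND LIMITATIONS

Suppose a stable branch ends at a smooth, nondegenerate maximum of the mass. The star at that point is marginally stable, so the theorem applies to it. Rotation shifts the central pressure at the maximum by $O(\Omega^2)$, which does not affect the mass at that order. The rise in the maximum mass is therefore $\delta M$, and it obeys (1) and (3). Likewise, $\delta N_B>0$ shows that slowly rotating stars can hold more baryons than any static star on the branch.

The theorem also proves that the moment of inertia is already decreasing at such a maximum. The first law[17] $dM=\Omega\,dJ+\mu\,dN_B$ gives $d\Omega\wedge dJ+d\mu\wedge dN_B=0$. At the maximum, where $dN_B/dp_c=0$, this becomes

$$\Omega^2\frac{dI}{dp_c}=2\,\delta N_B\,\frac{d\mu}{dp_c}.$$

There $Z_*(R)=0$, so (12) and (S) force $P_*(R)<0$. Thus $R$ decreases with the central pressure $p_c$, and so does $\mu\propto\sqrt{1-2M/R}$. Hence $dI/dp_c<0$.

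Static mass bounds now acquire explicit rotational corrections. For example, suppose $\rho\ge\rho_0$ throughout a stable star. Then $R^3\le3M/(4\pi\rho_0)$, and Buchdahl's inequality gives the familiar bound[10] $M<M_b=\frac49(3\pi\rho_0)^{-1/2}$. The right side of (3) increases with $R$, so we may insert $R^3=3M/(4\pi\rho_0)$. The resulting bound on $M+\delta M$ increases with $M$ when $\Omega^2\le\pi\rho_0$. Evaluating it at $M=M_b$, where $R=9M/4$, gives

$$M+\delta M<M_b\,\big(1+3.61\,M_b^2\Omega^2\big).$$

Uniform-density stars show how much room is left in (1). They satisfy (S), since inside them $b_*=0$ and $P_*\propto j$. As $M/R\to0$ at fixed $R$, they have $\gamma/z\to3$, $P\to v^2/3$, and $b\to0$ in the interior. So $\delta M/(\Omega^2R^3)\to1$, and the upper bound is attained in this limit.

For stronger fields, the table converts Reina's published values[6] into the ratio $\delta M/(\Omega J)$. These numbers play no part in the proof.

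| $R/M$ | Lower bound | Uniform density | Upper bound |
|---|---|---|---|
| 2.3 | 0.5 | 0.599 | 0.986 |
| 3 | 0.5 | 1.66 | 2.59 |
| 4 | 0.5 | 3.65 | 5.02 |
| 10 | 0.5 | 17.8 | 19.9 |
| 200 | 0.5 | 492 | 495 |

The first row shows that the constant $1/2$ cannot be raised to $0.6$. The same star has $I=4.08M^3$, so the constant in (2) is within about two percent of the best possible.

We have not found the optimal bounds at each compactness. Our results hold at second order in $\Omega$ and for rigid rotation. Whether similar inequalities hold near mass shedding, or for differential rotation, remains open.
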